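\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title[Returns of Deterministic Random Walks]{On the Number of Returns of Deterministic Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of zeros of the walk
\[
S_n=\sum_{j=1}^{n}(-1)^{\lfloor j\xi+\gamma\rfloor}
\]
for every quadratic irrational $\xi$ and every offset $\gamma\in\Q(\xi)$, with no assumption on the drift. The order of growth is an explicit power of $n$ times an explicit power of $\log n$, in general with a periodic fluctuation. For arbitrary irrational $\xi$ and real $\gamma$, we characterize one-sided boundedness by the convergence of a series in the Ostrowski digits of $\gamma$. Finally, for quadratic $\xi$, we prove that the records of the walk are Ostrowski automatic if and only if $\gamma\in\Q(\xi)$. This answers three recently posed questions.
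\end{abstract}

\maketitle

\section{Introduction and Results}

The {\it deterministic random walk} with irrational slope $\xi$ and real offset $\gamma$ is the sequence
\[
S_n=S_n(\xi,\gamma)=\sum_{j=1}^{n}(-1)^{\lfloor j\xi+\gamma\rfloor}\qquad(n\geq0).
\]
It is twice the local discrepancy of a half circle under the rotation by $\xi/2$. Our subject is the number of its visits to a level $v\in\Z$,
\[
Z_v(n):=\#\{0\leq j<n:\ S_j=v\},
\]
and in particular the number $Z_0(n)$ of its zeros.

For Lebesgue typical offsets, the study of $Z_0(n)$ goes back to Aaronson and Keane \cite{AK}. Avila, Dolgopyat, Duryev and Sarig \cite{ADDS} gave a detailed analysis for quadratic $\xi$, which includes asymptotics for individual offsets under a zero-drift condition. The order of growth is then $n/\sqrt{\log n}$. For $\xi$ of bounded type, Dolgopyat and Sarig \cite{DS} analysed the ratios $Z_v(n)/Z_{v'}(n)$, also in the presence of drift, and proved a local limit theorem.

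A walk with drift may even be bounded on one side. For $\gamma=0$ this phenomenon is well understood; see \cite{DuSo}, \cite{ORS}, \cite{BR}. Ralston \cite{Ralston} described by renormalization the set of offsets whose walk never becomes negative. Bruin and Fokkink \cite{BF} studied zeros and records by means of finite automata. Here a {\it record} is a time $n\geq1$ with $S_n\notin\{S_0,\ldots,S_{n-1}\}$. This study was continued in \cite{Zeros}, where the following questions are left open in Section 9.
\begin{itemize}
\item[(Q1)] What is the asymptotic behaviour of $Z_0(n)$ for quadratic $\xi$ and $\gamma\in\Q(\xi)$, including offsets with non-zero drift?
\item[(Q2)] The offsets which give one-sided boundedness are found in \cite{Zeros} for a class of quadratic $\xi$. Can they be characterized arithmetically for the remaining ones?
\item[(Q3)] Are the records $\xi$-Ostrowski automatic for all quadratic $\xi$ and all $\gamma\in\Q(\xi)$?
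\end{itemize}

We answer all three. Some notation is needed for this. Let $\xi=[a_0;a_1,a_2,\ldots]$ have convergents $p_k/q_k$, with $p_{-1}=1$ and $q_{-1}=0$, and put $\delta_k=q_k\xi-p_k$. Each $k\geq0$ has exactly one of the following three {\it types}. With $a=a_{k+1}$, the table defines an integer $\rho_k$, {\it costs} $u_k(\pm,c)$ for $0\leq c\leq a$, and a polynomial $A_k(z)$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{condition}&\rho_k&u_k(+,c)&u_k(-,c)&A_k(z)\\ \hline
\mathrm A&p_k\text{ even}&a&a-c&c&1+z+\cdots+z^{a-1}\\
\mathrm B&p_{k-1}\text{ even}&0&0&0&\lfloor a/2\rfloor+\lceil a/2\rceil z\\
\mathrm C&p_k,\,p_{k-1}\text{ odd}&1&0&1&\lceil a/2\rceil+\lfloor a/2\rfloor z
\end{array}
\]

Integers $b_1,b_2,\ldots$ are {\it admissible digits} if $0\leq b_1<a_1$, $0\leq b_k\leq a_k$, and $b_k=0$ whenever $b_{k+1}=a_{k+1}$. Every non-negative integer has a unique {\it Ostrowski representation} $\sum_kb_{k+1}q_k$ with admissible digits. Likewise, every real number has an expansion
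\begin{equation}\label{ostrowski}
\gamma=b_0+\sum_{k\geq0}b_{k+1}\delta_k
\end{equation}
with $b_0\in\Z$ and admissible digits; see \cite{RS}. Since
\begin{equation}\label{shift}
S_{N+n}(\xi,\gamma)=S_N(\xi,\gamma)+S_n(\xi,\gamma+N\xi),
\end{equation}
nothing is lost by the following convention: {\it if $\gamma\in n\xi+\Z$ with $n\in\Z$, then $n\geq0$ and the digits in \eqref{ostrowski} are those of $n$.} We set
\[
n_k=\sum_{j<k}b_{j+1}q_j,\qquad l_k=-b_0+\sum_{j<k}b_{j+1}p_j,\qquad\tau_k=(-1)^{k+l_k}.
\]

Now let $\xi$ be quadratic and $\gamma\in\Q(\xi)$. Then the digits can be taken eventually periodic (Lemma \ref{periodic}). Choose $k_0\geq1$ of type A or C and an even $L\geq2$ such that $a_{k+1}$, $b_{k+1}$, $\tau_k$ and the type of $k$ have period $L$ for $k\geq k_0$. Put
\[
R=\sum_{k=k_0}^{k_0+L-1}\rho_k,\qquad U=\sum_{k=k_0}^{k_0+L-1}u_k(\tau_k,b_{k+1}),
\]
so that $R\geq1$ and $0\leq U\leq R$. The number $U-R/2$ plays the role of the drift. For $x\geq0$, let $\Lambda(x)$ be the spectral radius of $\bM(x)$, where
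\[
\bM(z)=\bM_{k_0+L-1}(z)\cdots\bM_{k_0}(z),\qquad\bM_k(z)=\begin{pmatrix}A_k(z)&z^{\rho_k}\\1&0\end{pmatrix}.
\]
Finally, set
\[
\eta=\Lambda(1),\qquad\lambda=\inf_{x>0}\Lambda(x)x^{-U},\qquad\theta=\frac{\log\lambda}{\log\eta}.
\]
Our main result settles (Q1).

\begin{theorem}\label{main-thm}
Let $\xi$ be a quadratic irrational, $\gamma\in\Q(\xi)$ and $v\in\Z$.
\begin{itemize}
\item[(i)] If $0<U<R$, then the walk is unbounded on both sides, $0<\theta\leq1$, and
\[
Z_v(n)\sim\Phi(n)\,\frac{n^{\theta}}{\sqrt{\log n}}.
\]
\item[(ii)] If $U=0$, then $M=\limsup S_n$ is finite and $0\leq\theta<1$. For $v\leq M$,
\[
Z_v(n)\sim\begin{cases}\Phi(n)\,n^{\theta}(\log n)^{M-v}&\text{if }\theta>0,\\ C(\log n)^{M-v+1}&\text{if }\theta=0.\end{cases}
\]
\end{itemize}
Here $C$ is a positive constant and $\Phi$ is a positive continuous function on $(0,\infty)$ with $\Phi(\eta y)=\Phi(y)$, both depending on $\xi,\gamma,v$. The function $\Phi$ is constant if and only if $\theta=1$, which happens if and only if $U=R/2$.
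\end{theorem}

This covers every case. A level $v>M$ is visited only finitely often, and replacing $\gamma$ by $\gamma+1$ turns $S_n$ into $-S_n$ and $U$ into $R-U$.

On the way to this theorem we answer (Q2), without any arithmetic restriction on $\xi$ or $\gamma$.

\begin{theorem}\label{bounded-thm}
Let $\xi$ be irrational and $\gamma$ be real. Then $S_n$ is bounded above if and only if
\[
H:=\sum_{k=0}^{\infty}u_k(\tau_k,b_{k+1})<\infty,
\]
and in this case $H-4\leq\sup_{n\geq0}S_n\leq H$. The same holds for $-S_n$ with $-\tau_k$ in place of $\tau_k$.
\end{theorem}

A set of non-negative integers is {\it $\xi$-Ostrowski automatic} if the Ostrowski representations of its elements form a regular language. The answer to (Q3) is affirmative, and there is a converse.

\begin{theorem}\label{record-thm}
Let $\xi$ be a quadratic irrational and $\gamma$ be real. The set of records of $S_n(\xi,\gamma)$ is $\xi$-Ostrowski automatic if and only if $\gamma\in\Q(\xi)$.
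\end{theorem}

Cutting the walk into blocks of length $q_k$ is classical; see \cite{AK}, \cite{ORS}. Weighted automata for it appear in \cite{Zeros}, and local limit theorems underlie \cite{ADDS} and \cite{DS}. Our proofs rest on two exact formulas. The first writes the distance of the walk from its maximum as a sum of non-negative costs. The second shows that this distance is counted by the polynomials
\begin{equation}\label{Q-rec}
Q_{-1}=0,\qquad Q_0=1,\qquad Q_{k+1}(z)=A_k(z)Q_k(z)+z^{\rho_k}Q_{k-1}(z),
\end{equation}
which deform the denominators $q_k=Q_k(1)$. These formulas remain useful at the edge of the range of the walk, which is what part (ii) of Theorem \ref{main-thm} and Theorem \ref{record-thm} require.

The paper is arranged as follows. Section \ref{proof} contains the proofs of Theorems \ref{main-thm} and \ref{bounded-thm}. In Section \ref{special}, we recover the known behaviour for zero drift and for zero offset, and work out examples. Records are treated in Section \ref{records}.

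\section{Proof of the Main Theorem}\label{proof}

We extend $S_n$ to all $n\in\Z$ by $S_n-S_{n-1}=(-1)^{\lfloor n\xi+\gamma\rfloor}$, and write $s_n=S_n(\xi,0)$ and $r_k=q_k+q_{k-1}$. Admissibility gives $n_k<q_k$. The recurrence for $p_k$ shows how the types follow each other. Type A is followed by B. Type B is followed by A if $a_{k+1}$ is even and by C otherwise. Type C is followed by C if $a_{k+1}$ is even and by A otherwise.

In the first two subsections, $\xi$ is any irrational number and $\gamma$ is any real number.

\subsection{The Range of the Walk.}
For $k\geq-1$, define an isometry of $\Z$ by
\[
g_k(y)=s_{q_k}+(-1)^{p_k}y.
\]
Let $k\geq0$. For $1\leq j<q_{k+1}$, the distance from $j\xi$ to the nearest integer is at least $|\delta_k|$. Hence $\lfloor(q_k+j)\xi\rfloor=p_k+\lfloor j\xi\rfloor$ for these $j$, and summation gives $s_{q_k+j}=g_k(s_j)$ for $0\leq j<q_{k+1}$. By iteration, we obtain for $0\leq c\leq a_{k+1}$
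\begin{align}
\lfloor(cq_k+m)\xi\rfloor&=cp_k+\lfloor m\xi\rfloor&&(1\leq m<r_k),\label{floor}\\
s_{cq_k+m}&=g_k^c(s_m)&&(0\leq m<r_k).\label{copy}
\end{align}
Let $I_k=\{s_m:0\leq m<r_k\}$. This is a set of consecutive integers, and we denote its midpoint by $\zeta_k$. As $r_{k+1}=a_{k+1}q_k+r_k$, formula \eqref{copy} yields
\begin{equation}\label{I-rec}
g_{k+1}=g_k^{a_{k+1}}\circ g_{k-1},\qquad I_{k+1}=\bigcup_{c=0}^{a_{k+1}}g_k^c(I_k).
\end{equation}

\begin{lemma}\label{isometries}
Let $k\geq0$ and $\varepsilon=(-1)^k$. Then
\[
\bigl(g_k(y),\,g_{k-1}(y)\bigr)=\begin{cases}(y+\varepsilon,\ 2\zeta_k-y)&\text{for type A},\\(2\zeta_k-y,\ y-\varepsilon)&\text{for type B},\\(2\zeta_k-\varepsilon-y,\ 2\zeta_k-y)&\text{for type C}.\end{cases}
\]
\end{lemma}

\begin{proof}
For $k=0$ we have $\zeta_0=0$, $g_{-1}(y)=-y$ and $g_0(y)=(-1)^{a_0}(1+y)$, as claimed. For the induction step we use \eqref{I-rec}, with $a=a_{k+1}$.

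For type A, we get $\zeta_{k+1}=\zeta_k+a\varepsilon/2$ and $g_{k+1}(y)=2\zeta_{k+1}-y$.

For type B, we have $g_k(I_k)=I_k$, so $\zeta_{k+1}=\zeta_k$. Moreover, $g_{k+1}(y)$ equals $y-\varepsilon$ for even $a$ and $2\zeta_{k+1}+\varepsilon-y$ for odd $a$.

For type C, we have $g_k(I_k)=I_k-\varepsilon$, so $\zeta_{k+1}=\zeta_k-\varepsilon/2$ and $g_k(y)=2\zeta_{k+1}-y$. Moreover, $g_{k+1}(y)$ equals $2\zeta_{k+1}+\varepsilon-y$ for even $a$ and $y-\varepsilon$ for odd $a$.

In each case this is the assertion for the type of $k+1$.
\end{proof}

For a sign $\tau$ and $0\leq m<r_k$, put
\[
D_k^{\tau}(m)=\max_{y\in I_k}\ \tau(-1)^k(y-s_m).
\]
These are the distances from $s_m$ to the two ends of $I_k$. In particular $D_0^{\tau}(0)=0$.

\begin{lemma}\label{cost}
Let $0\leq m<r_k$, $0\leq c\leq a_{k+1}$ and $\tau'=-(-1)^{cp_k}\tau$. Then
\[
D_{k+1}^{\tau'}(cq_k+m)=D_k^{\tau}(m)+u_k(\tau,c).
\]
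\end{lemma}

\begin{proof}
Let $\varepsilon=(-1)^k$. By \eqref{copy}, we have $\tau'(-1)^{k+1}(y-s_{cq_k+m})=\tau\varepsilon(g_k^{-c}(y)-s_m)$. So the left-hand side of the lemma is the maximum of $\tau\varepsilon(y-s_m)$ over
\[
g_k^{-c}(I_{k+1})=\bigcup_{j=-c}^{a_{k+1}-c}g_k^j(I_k).
\]
By Lemma \ref{isometries}, this set is $I_k+\varepsilon\{-c,\ldots,a_{k+1}-c\}$ for type A, it is $I_k$ for type B, and it is $I_k\cup(I_k-\varepsilon)$ for type C. The claim follows from the definition of $u_k$.
\end{proof}

Since $u_k(+,c)+u_k(-,c)=\rho_k$, the length of $I_k$ is
\begin{equation}\label{width}
D_k^+(m)+D_k^-(m)=W_k:=\rho_0+\cdots+\rho_{k-1}.
\end{equation}
We now bring in the offset. Put $H_K=\sum_{k<K}u_k(\tau_k,b_{k+1})$.

\begin{lemma}\label{window}
For $0\leq m<r_K$, we have
\[
S_{m-n_K}=(-1)^{l_K}(s_m-s_{n_K})=H_K-D_K^{\tau_K}(m).
\]
In particular, $H_K$ is the maximum of $S_j$ over $-n_K\leq j<r_K-n_K$.
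\end{lemma}

\begin{proof}
The numbers $\gamma_k=n_k\xi-l_k$ tend to $\gamma$. For $1\leq m<r_K$ and $k\geq K$, repeated use of \eqref{floor} gives $\lfloor(m+n_k-n_K)\xi\rfloor=\lfloor m\xi\rfloor+l_k-l_K$, that is,
\[
\lfloor(m-n_K)\xi+\gamma_k\rfloor=\lfloor m\xi\rfloor-l_K.
\]
By our convention, either $\gamma\notin\Z\xi+\Z$ or $\gamma_k=\gamma$ for large $k$. In both cases we may replace $\gamma_k$ by $\gamma$, and the first equality follows by summation. Next, $\tau_{k+1}=-(-1)^{b_{k+1}p_k}\tau_k$, so Lemma \ref{cost} gives $D_K^{\tau_K}(n_K)=H_K$. This implies the second equality.
\end{proof}

The Denjoy--Koksma inequality \cite{Herman} states that an ergodic sum of a function of mean zero over an irrational rotation is bounded in modulus by the variation of the function, provided that its length is the denominator of a convergent. For the function $(-1)^{\lfloor2y\rfloor}$ on $\mathbb R/\Z$, it gives
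\begin{equation}\label{DK}
|S_{j+q}-S_j|\leq4\qquad(j\in\Z)
\end{equation}
whenever $q$ is the denominator of a convergent of $\xi/2$.

\begin{proof}[Proof of Theorem \ref{bounded-thm}]
Since $r_K-n_K>q_{K-1}\to\infty$, Lemma \ref{window} shows that $\sup_{n\geq0}S_n\leq H$. Conversely, for each $K$ there is $j\in\Z$ with $S_j=H_K$. Taking $q>|j|$ in \eqref{DK} gives $\sup_{n\geq0}S_n\geq H_K-4$. For $-S_n$, replace $\gamma$ by $\gamma+1$.
\end{proof}

\subsection{The Counting Polynomials.}
Define
\[
X_k^{\tau}(z)=\sum_{0\leq m<q_k}z^{D_k^{\tau}(m)},\qquad Y_k^{\tau}(z)=\sum_{0\leq m<q_{k-1}}z^{D_k^{\tau}(m)}.
\]

\begin{lemma}\label{polys}
With $Q_k$ from \eqref{Q-rec}, these polynomials are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type of }k&X_k^+&X_k^-&Y_k^+&Y_k^-\\ \hline
\mathrm A&Q_k+(z-1)Q_{k-1}&Q_k&zQ_{k-1}&Q_{k-1}\\
\mathrm B&Q_k&zQ_k&Q_{k-1}&Q_{k-1}+(z-1)Q_k\\
\mathrm C&Q_k&Q_k&zQ_{k-1}&Q_{k-1}
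\end{array}
\]
\end{lemma}

\begin{proof}
The index $0$ has type A or C, and $X_0^{\pm}=1$, $Y_0^{\pm}=0$. For the induction step, let $a=a_{k+1}$ and apply Lemma \ref{cost} on each part of
\begin{equation}\label{split}
[0,q_{k+1})=\bigsqcup_{c=0}^{a-1}\bigl(cq_k+[0,q_k)\bigr)\ \sqcup\ \bigl(aq_k+[0,q_{k-1})\bigr).
\end{equation}
If $k$ has type A, then $(z-1)A_k=z^a-1$, and we obtain
\begin{align*}
X_{k+1}^+&=A_kX_k^-+z^aY_k^-=Q_{k+1},&Y_{k+1}^+&=X_k^-=Q_k,\\
X_{k+1}^-&=zA_kX_k^++Y_k^+=zQ_{k+1},&Y_{k+1}^-&=z^aX_k^+=Q_k+(z-1)Q_{k+1}.
\end{align*}
This is row B for $k+1$.

For the other two types the cost does not depend on $c$. Let $\tilde X^{\tau}$ and $\tilde Y^{\tau}$ be $X_k^{\tau}$ and $Y_k^{\tau}$ multiplied by $z^{u_k(\tau,0)}$. For both types, $\tilde X^+=Q_k$ and $\tilde X^-=zQ_k$. Hence $Y_{k+1}^+=zQ_k$, $Y_{k+1}^-=Q_k$, and
\begin{align*}
X_{k+1}^+&=\bigl(\lfloor a/2\rfloor+\lceil a/2\rceil z\bigr)Q_k+\tilde Y^{-(-1)^a},\\
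X_{k+1}^-&=\bigl(\lceil a/2\rceil+\lfloor a/2\rfloor z\bigr)Q_k+\tilde Y^{(-1)^a}.
\end{align*}
For type B, we have $\tilde Y^+=Q_{k-1}$ and $\tilde Y^-=Q_{k-1}+(z-1)Q_k$. This gives row A for even $a$ and row C for odd $a$. For type C, we have $\tilde Y^{\pm}=zQ_{k-1}$. This gives row C for even $a$ and row A for odd $a$.
\end{proof}

\subsection{Asymptotics of the Coefficients.}
For the rest of this section, $\xi$ is quadratic and $\gamma\in\Q(\xi)$. The next fact is well known; we include the short argument.

\begin{lemma}\label{periodic}
The digits in \eqref{ostrowski} can be chosen eventually periodic.
\end{lemma}

\begin{proof}
We may assume that $\gamma\notin\Z\xi+\Z$. Take any expansion and put $y_k=(\gamma-n_k\xi+l_k)/\delta_{k-1}$. These numbers are bounded. So are their Galois conjugates, because the conjugate of the numerator is $O(q_k)$ and that of the denominator has modulus $\asymp q_k$. The norm of $\delta_{k-1}$ takes only finitely many values, so all $y_k$ lie in $d^{-1}(\Z+\Z\xi)$ for one integer $d$. Thus $y_k$ takes only finitely many values.

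Choose large $k<k'$, congruent modulo the period of the continued fraction, with $y_k=y_{k'}$ and $b_k=b_{k'}$. The ratio $\kappa=\delta_{j+k'-k}/\delta_j$ is the same for all $j\geq k-1$, and $y_k=y_{k'}$ gives
\[
\sum_{j\geq k}b_{j+1}\delta_j=\frac1{1-\kappa}\sum_{j=k}^{k'-1}b_{j+1}\delta_j.
\]
Therefore, repeating $b_{k+1},\ldots,b_{k'}$ forever produces another expansion of $\gamma$. It is admissible since $b_k=b_{k'}$.
\end{proof}

Doubling $L$ squares $\Lambda$ and doubles $R$ and $U$, so it does not change $\theta$. We write $k(t)=k_0+tL$. All these indices have the same type, which is A or C.

\begin{lemma}\label{Lambda}
The entry $\bM_{11}(z)$ has positive coefficients at $z^0$ and $z^1$, and $\Lambda(x)=x^R\Lambda(1/x)$ for $x>0$. Moreover, $0\leq\theta\leq1$, with $\theta=1$ exactly for $U=R/2$, and with $\theta>0$ whenever $0<U<R$.
\end{lemma}

\begin{proof}
The period splits into single indices of type C and pairs of consecutive indices of types A, B. Coefficientwise, $\bM_{11}$ is at least the product of the upper left entries belonging to these pieces. For a pair $k,k+1$, this entry is $A_{k+1}A_k+1$, which has positive coefficients at $z^0$ and $z^1$. For type C it is $A_k$, which has a positive constant term. If no pair occurs, then all $a_{k+1}$ in the period are even and $A_k$ also has a positive linear term. This proves the first claim.

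For $x>0$, the matrix $\bM(x)$ has positive entries, so
\begin{equation}\label{perron}
Q_{k(t)-1}(x)\asymp\Lambda(x)^t.
\end{equation}
By \eqref{width} and Lemma \ref{polys}, we have $xQ_{k-1}(x)=x^{W_k}Q_{k-1}(1/x)$ for $k=k(t)$. Taking $t$-th roots gives the symmetry of $\Lambda$.

By \eqref{perron}, $\log\Lambda(x)$ is a convex function of $\log x$. By the symmetry, its slope at $x=1$ is $R/2$. Hence $\lambda\leq\eta$, with equality exactly for $U=R/2$. Next, $\Lambda(x)\geq\bM_{11}(x)>1$ for $x>0$. Thus $\Lambda(x)x^{-U}=\Lambda(1/x)x^{R-U}$ exceeds $1$ both for $x\leq1$ and for $x\geq1$. If $0<U<R$, this function tends to infinity at both ends, so its infimum is attained and $\lambda>1$.
\end{proof}

A {\it label} $\omega$ is one of the four symbols $X^{\pm},Y^{\pm}$. We write $P_t^{\omega}$ for the corresponding polynomial with index $k(t)$, and $[z^j]P$ for the coefficient of $z^j$ in $P$. By \eqref{Q-rec}, $Q_k(0)>0$ for all $k\geq0$. Since $X_k^{\tau}\geq Y_k^{\tau}$ coefficientwise, Lemma \ref{polys} shows that
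\begin{equation}\label{dominate}
P_t^{\omega}\geq Q_{k(t)-1}\quad\text{or}\quad P_t^{\omega}\geq zQ_{k(t)-1}\qquad\text{coefficientwise}.
\end{equation}
In particular, $P_t^{\omega}$ vanishes at $0$ to order at most one.

\begin{lemma}\label{coeff}
Fix a label $\omega$ and an integer $j$, and let $t\to\infty$.
\begin{itemize}
\item[(a)] Let $0<U<R$, and let $x>0$ satisfy $\Lambda(x)x^{-U}=\lambda$. Then
\[
[z^{Ut+j}]P_t^{\omega}\sim\frac{c_{\omega}\,x^{-j}\lambda^t}{\sqrt{2\pi\sigma^2t}},
\]
where $c_{\omega}=\lim_t P_t^{\omega}(x)\Lambda(x)^{-t}>0$ and $\sigma^2=\bigl(x\frac{d}{dx}\bigr)^2\log\Lambda(x)>0$.
\item[(b)] There are $o_{\omega}\in\{0,1\}$ and $d_{\omega},\beta>0$ such that $P_t^{\omega}$ has order $o_{\omega}$ at $0$ for large $t$, and for $j\geq0$
\[
[z^{o_{\omega}+j}]P_t^{\omega}\sim d_{\omega}\,\Lambda(0)^t\,\frac{(\beta t)^j}{j!}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
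By Lemma \ref{polys}, $P_t^{\omega}(z)$ is a linear combination of the entries of $\bM(z)^t$ with fixed polynomial coefficients.

(a) We use the saddle point method; compare \cite{FS}. By the first claim of Lemma \ref{Lambda}, there is $c>0$ with $|\bM_{11}(xe^{i\varphi})|\leq\bM_{11}(x)-c\varphi^2$ for $|\varphi|\leq\pi$. We take $c$ so small that the right-hand side stays positive. The other entries are bounded in modulus by their values at $x$. The Perron root of a positive matrix has a positive derivative with respect to each entry. Hence, for some $c'>0$,
\begin{equation}\label{gauss}
\|\bM(xe^{i\varphi})^t\|=O\bigl(\Lambda(x)^te^{-c't\varphi^2}\bigr)\qquad(|\varphi|\leq\pi).
\end{equation}
Near $z=x$, the function $\Lambda$ continues analytically as a simple dominant eigenvalue, and $P_t^{\omega}(z)\Lambda(z)^{-t}$ converges uniformly. The limit at $x$ is positive by \eqref{perron} and \eqref{dominate}. Since $x$ is a minimum point,
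\[
\log\Lambda(xe^{i\varphi})=\log\Lambda(x)+iU\varphi-\tfrac12\sigma^2\varphi^2+O(|\varphi|^3),
\]
and \eqref{gauss} forces $\sigma^2\geq2c'$. Now write the coefficient as a Cauchy integral over $|z|=x$ and substitute $\varphi=y/\sqrt t$. The claim follows by dominated convergence, with the majorant supplied by \eqref{gauss}.

(b) Let $T(z)$ be the trace of $\bM(z)$. The determinant is $z^R$ and $T(0)>0$. So, near $z=0$, the eigenvalues are $\Lambda(z)$ and $z^R/\Lambda(z)$, where $\Lambda$ is analytic and $\Lambda(0)=T(0)$. The trace of $\bM(z)^2$ is $\Lambda(z)^2+O(z^2)$, and it is coefficientwise at least $\bM_{11}(z)^2$. Hence $\beta:=\Lambda'(0)/\Lambda(0)>0$. Diagonalizing $\bM(z)$ gives
\[
P_t^{\omega}(z)=f(z)\Lambda(z)^t+\tilde f(z)z^{Rt}\Lambda(z)^{-t}
\]
with $f,\tilde f$ analytic at $0$. For large $t$, the second term does not contribute to a fixed coefficient. By \eqref{dominate}, the lowest term of $f$ is therefore $d_{\omega}z^{o_{\omega}}$ with $o_{\omega}\leq1$ and $d_{\omega}>0$. Finally, $[z^j](\Lambda(z)/\Lambda(0))^t$ is a polynomial in $t$ with leading term $(\beta t)^j/j!$.
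\end{proof}

\subsection{Blocks and Their Weights.}
Let $K=k(t)$ and $k=k(t-h)$, where $0\leq h\leq t$. We partition $[0,r_K)$ into {\it blocks of depth $h$}. Each is of the form $m_0+[0,q_k)$ or $m_0+[0,q_{k-1})$, and on it
\begin{equation}\label{block}
D_K^{\tau_K}(m_0+m)=D_k^{\tau}(m)+e
\end{equation}
for some sign $\tau$ and some integer $e$. The label of the block is $X^{\tau}$ or $Y^{\tau}$, respectively.

The blocks of depth $0$ are $[0,q_K)$ and $q_K+[0,q_{K-1})$. For the second one, \eqref{block} follows by computing $D_{K+1}^{-\tau_K}(q_K+m)$ from Lemma \ref{cost} with $c=0$ and with $c=1$. To pass from one depth to the next, we apply \eqref{split} and Lemma \ref{cost} $L$ times. By periodicity, the ordered list of labels and integers $e$ at depth $h$ does not depend on $t$. We may thus fix a block and let $t$ tend to infinity. By Lemma \ref{window}, the number of $m$ in the block with $S_{m-n_K}=v$ is
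\begin{equation}\label{count}
[z^{H_{k_0}+Ut-v-e}]P_{t-h}^{\omega}.
\end{equation}

We record three properties of the blocks.
\begin{itemize}
\item[(B1)] Each block splits into at least two blocks of the next depth, and $e$ changes by a bounded amount in this step.
\item[(B2)] Inside a fixed block, the difference between the largest and the smallest $e$ at depth $h$ tends to infinity with $h$.
\item[(B3)] Under $m\mapsto(m-n_K)\eta^{-t}$, a block of depth $h$ converges to a closed interval of length $\asymp\eta^{-h}$. For each $h$, these intervals tile an interval containing $[0,y_*]$, where $y_*=\lim(r_K-n_K)\eta^{-t}>0$.
\end{itemize}
Property (B1) is clear from the construction. For (B2), let the fixed block have depth $h_0$. By \eqref{width} and \eqref{dominate}, the values \eqref{block} on it span an interval of length at least $W_{k(t-h_0)}-2$. On a block of depth $h$ they lie in $[e,e+W_{k(t-h)}]$. So the difference is at least $(h-h_0)R-2$. For (B3), note that $q_{k(t)}\eta^{-t}$ and $q_{k(t)-1}\eta^{-t}$ have positive limits. Also $n_{k(t)}\eta^{-t}$ converges, since $n_{k(t+1)}-n_{k(t)}$ is a fixed linear combination of $q_{k(t)}$ and $q_{k(t)-1}$. Finally, $r_K-n_K>q_{K-1}$.

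Call a block {\it inner} if its limit interval lies in $(0,y_*)$. Given a real number $\kappa$, the {\it weight} of a block is the limit of \eqref{count} divided by $N_t:=\lambda^tt^{\kappa}$, if this limit exists.

\begin{lemma}\label{sum}
Suppose that all inner blocks have finite weights, not all zero.
\begin{itemize}
\item[(a)] If $\lambda=1$ and $\kappa\geq0$, then $Z_v(n)\sim C(\log n)^{\kappa+1}$ with $C>0$.
\item[(b)] Let $\lambda>1$, and suppose that the largest weight of an inner block of depth $h$ tends to $0$ as $h\to\infty$. Then $Z_v(n)\sim\Phi(n)n^{\theta}(\log n)^{\kappa}$, where $\Phi$ is positive and continuous with $\Phi(\eta y)=\Phi(y)$. The weight of an inner block is the increment of $(\log\eta)^{\kappa}\Phi(y)y^{\theta}$ over its limit interval.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_t$ be the measure with mass $1/N_t$ at each point $j\eta^{-t}$ with $j\geq1$ and $S_j=v$. Let $f$ be continuous with compact support in $(0,y_*)$. By (B3), a neighbourhood of the support is covered by the inner blocks of any large depth $h$, and the oscillation of $f$ on these blocks tends to $0$ as $h\to\infty$. As their weights exist, $\int f\,d\mu_t$ converges. So $\mu_t$ converges vaguely to a Radon measure $\mu$ on $(0,y_*)$.

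The measure of the limit interval of an inner block is at least its weight, so $\mu\neq0$. From $N_{t+1}/N_t\to\lambda$ we get $\mu(\eta E)=\lambda\mu(E)$, and we use this relation to extend $\mu$ to $(0,\infty)$. Then $\mu([y,\eta y))>0$ for all $y>0$. If $y$ is not an atom and $\eta y<y_*$, then
\begin{equation}\label{increment}
Z_v(y\eta^{t+1})-Z_v(y\eta^t)\sim\mu([y,\eta y))\,\lambda^tt^{\kappa},
\end{equation}
where $Z_v$ is defined for real arguments by the same formula as for integers. Summing over $t$ and using the monotonicity of $Z_v$ proves (a).

In case (b), each point of $(0,y_*)$ has a neighbourhood covered by at most two inner blocks of any large depth. Hence $\mu$ has no atoms, and the weight of an inner block equals the measure of its limit interval. The function $F(y)=\mu((0,y))$ is finite, positive and continuous, and $F(\eta y)=\lambda F(y)$. Summing \eqref{increment} gives $Z_v(y\eta^t)/N_t\to F(y)$. By monotonicity and the continuity of $F$, the convergence is uniform on compact subsets of $(0,y_*/\eta)$. Therefore $Z_v(n)\sim F(n)(\log n/\log\eta)^{\kappa}$, and we put $\Phi(y)=F(y)y^{-\theta}(\log\eta)^{-\kappa}$.
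\end{proof}

\subsection{Proof of the Unbounded Part.}
Let $0<U<R$. By Theorem \ref{bounded-thm}, the walk is unbounded on both sides. Take $\kappa=-1/2$. By \eqref{count} and Lemma \ref{coeff}(a), a block of depth $h$ has the weight
\begin{equation}\label{weight}
\frac{c_{\omega}}{\sqrt{2\pi\sigma^2}}\;x^{e+v-H_{k_0}}\Lambda(x)^{-h}>0.
\end{equation}
The weight of a block is the sum of the weights of its parts at the next depth. By (B1), there are at least two parts, and each carries a proportion bounded away from zero. So the largest weight decays geometrically in $h$. Since $\lambda>1$ by Lemma \ref{Lambda}, the asymptotic formula follows from Lemma \ref{sum}(b).

If $U=R/2$, we can take $x=1$. Then $c_{\omega}\eta^{-h}$ is the length of the limit interval of the block. So weights are proportional to lengths, and $\Phi$ is constant.

Conversely, if $\Phi$ is constant, then all blocks of depth $h$ inside a fixed inner block have weight $\asymp\eta^{-h}$, uniformly in $h$. By (B2) and \eqref{weight}, this forces $x=1$, and hence $U=R/2$. This proves part (i) of Theorem \ref{main-thm}.

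\subsection{Proof of the Bounded Part.}
Let $U=0$. Then $\lambda=\Lambda(0)$, because $\Lambda$ is increasing and continuous. The walk is bounded above by Theorem \ref{bounded-thm}, and $M\geq-4$ by \eqref{DK}.

By \eqref{count} and Lemma \ref{coeff}(b), the maximum of $S_{m-n_K}$ on a fixed block equals $H_{k_0}-e-o_{\omega}$ for all large $t$. We call this number the {\it top} of the block. The times belonging to an inner block tend to infinity with $t$, so its top is at most $M$.

Some inner block has top exactly $M$. To see this, fix $y>0$ with $\eta y<y_*$ and cover a neighbourhood of $[y,\eta y]$ by finitely many inner blocks. Every large time belongs to one of them for a suitable $t$, and the level $M$ is visited infinitely often.

Now let $v\leq M$ and $\kappa=M-v$. By Lemma \ref{coeff}(b), an inner block of depth $h$ has weight $0$ if its top is less than $M$, and weight
\[
d_{\omega}\,\frac{\beta^{\kappa}}{\kappa!}\,\lambda^{-h}>0
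\]
if its top is $M$. Thus Lemma \ref{sum}(a) applies when $\theta=0$, and Lemma \ref{sum}(b) applies when $\theta>0$. By (B2), the tops of the inner blocks are not all equal. Hence some inner block has weight $0$, and $\Phi$ is not constant. The proof of Theorem \ref{main-thm} is complete. \qed

\section{Special Cases and Examples}\label{special}

We now specialize our theorems, first to two situations which were understood before.

\subsection{Zero Drift.}
If $U=R/2$, then \eqref{weight} with $x=1$ gives, for every level $v$,
\[
Z_v(n)\sim\sqrt{\frac{\log\eta}{2\pi\sigma^2}}\;\frac{n}{\sqrt{\log n}},\qquad\sigma^2=\Bigl(x\frac{d}{dx}\Bigr)^2\log\Lambda(x)\Big|_{x=1}.
\]
This is the behaviour found in \cite{ADDS}; see also \cite{DS}. By Theorem \ref{main-thm}, every other offset in $\Q(\xi)$ loses a power of $n$.

\subsection{Zero Offset.}
Let $\xi$ be irrational and $\gamma=0$. Then all digits vanish and $\tau_k=(-1)^k$. So $H$ is finite if and only if, for large $k$, no even $k$ has type A and no odd $k$ has type C. Equivalently, $s_n$ is bounded above if and only if $p_k$ is even for all large odd $k$. In the same way, $s_n$ is bounded below if and only if $p_k$ is even for all large even $k$. This is the known parity criterion; compare \cite{ORS} and \cite{BR}.

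For instance, let $\xi=2\sqrt2=[2;1,4,1,4,\ldots]$. The types A and B alternate and $s_n\geq0$ for all $n$. Moreover, $s_{2q_k}=0$ for odd $k$ by \eqref{copy}. With $L=2$, we find $\Lambda(0)=3$ and $\eta=3+2\sqrt2$. Applying Theorem \ref{main-thm}(ii) to $-s_n$ gives, for $v\geq0$,
\[
Z_v(n)\sim\Phi(n)\,n^{\theta}(\log n)^v,\qquad\theta=\frac{\log3}{\log(3+2\sqrt2)}=0.623\ldots
\]

\subsection{The Slope $\sqrt2$.}
Here every index has type C, with $A_k(z)=1+z$, and $\tau_{k+1}=\tau_k$ exactly when $b_{k+1}=1$. By Theorem \ref{bounded-thm}, the walk is bounded on one side if and only if its digits are eventually equal to $1$. Since $\Lambda(0)=1$, such a walk falls under the case $\theta=0$.

For an unbounded walk with drift, take $\gamma=(4+\sqrt2)/14$, whose digits are $1,0,0,1,0,0,\ldots$ The signs $\tau_k$ repeat the pattern $+,+,-$. With $L=6$, we have $R=6$, $U=2$ and $\Lambda(x)=y^6$, where $y>1$ solves $y^2=(1+x)y+x$. Hence
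\[
\Lambda(x)x^{-2}=\left(\frac{y^2(y+1)}{y-1}\right)^2.
\]
The minimum is attained at $y=\phi=(1+\sqrt5)/2$ and equals $\phi^{10}$. Therefore
\[
Z_0(n)\sim\Phi(n)\,\frac{n^{\theta}}{\sqrt{\log n}},\qquad\theta=\frac{5\log\phi}{3\log(1+\sqrt2)}=0.909\ldots,
\]
with a non-constant function $\Phi$.

\section{Automaticity of the Records}\label{records}

In this section, $\xi$ is quadratic and we prove Theorem \ref{record-thm}. A relation on the non-negative integers is {\it automatic} if a finite automaton recognizes it from the Ostrowski representations of its arguments, padded with zeros and read in parallel. We read digits starting from the least significant one. Two known facts will be used.
\begin{itemize}
\item[(F1)] For quadratic $\xi$, the graph of addition is automatic (Hieronymi and Terry \cite{HT}). Consequently, every relation which is first-order definable from addition and finitely many automatic relations is automatic.
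\item[(F2)] A regular language with a bounded number of words of each length is a finite union of languages $w_1w_2^*w_3$, where $w_1,w_2,w_3$ are words (P\u aun and Salomaa \cite{PS}).
\end{itemize}

\subsection{$\gamma\in\Q(\xi)$.}
Call $n\geq1$ an {\it upper record} if $S_n>S_j$ for $0\leq j<n$. The remaining records are the upper records for $\gamma+1$, so it suffices to treat upper records. Under the shift \eqref{shift}, their set changes only by a translation and finitely many elements. By (F1), our convention on $\gamma$ is therefore harmless here as well.

For $n\geq1$, let $K(n)$ be the least $K\geq2$ with $n<q_{K-1}$.

\begin{lemma}\label{near}
There is a constant $C_0$ such that $0\leq H_{K(n)}-S_n\leq C_0$ for every upper record $n$.
\end{lemma}

\begin{proof}
Let $K=K(n)$. The lower bound follows from Lemma \ref{window}, since $n+n_K<r_K$. For the upper bound, we may assume that $n$ is large, and then $n\geq q_{K-2}$. Consecutive denominators of the convergents of $\xi/2$ have bounded ratios. So, for a suitable constant $c$, one of them satisfies
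\[
q_{K-c}\leq q\leq q_{K-2}-r_{K-c}.
\]
By Lemma \ref{window}, there is $j$ with $-q_{K-c}<j<r_{K-c}$ and $S_j=H_{K-c}$. Then $0\leq j+q\leq n$, and \eqref{DK} gives $S_n\geq S_{j+q}\geq H_{K-c}-4$. The claim follows because the costs are bounded.
\end{proof}

\begin{lemma}\label{level}
For each integer $d\geq0$, the relation
\[
E_d=\{(q_K,j):\ K\geq2,\ 0\leq j<q_{K-1},\ S_j=H_K-d\}
\]
is automatic.
\end{lemma}

\begin{proof}
Let $m=j+n_K<r_K\leq q_{K+1}$ have Ostrowski digits $c_1,\ldots,c_{K+1}$. By Lemmas \ref{window} and \ref{cost},
\[
H_K-S_j+u_K(\tau_K,0)=D_{K+1}^{-\tau_K}(m)=\sum_{k=0}^{K}u_k(\sigma_k,c_{k+1}),
\]
where the signs $\sigma_k$ are determined by $\sigma_{k+1}=-(-1)^{c_{k+1}p_k}\sigma_k$ and $\sigma_{K+1}=-\tau_K$.

The partial quotients, the types and the signs $\tau_k$ are eventually periodic, so a finite automaton reading $(q_K,m)$ can keep track of them. It guesses $\sigma_0$, updates $\sigma_k$, adds up the costs, and checks the final sign. The costs are non-negative, so it may reject as soon as their sum exceeds $d+\max_k\rho_k$. Thus finitely many states suffice to decide whether $S_j=H_K-d$.

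The relations $\{(q_K,q_{K-1})\}$ and $\{(q_K,n_K)\}$ are automatic, the latter by Lemma \ref{periodic}. So (F1) allows us to pass from $m$ to $j$.
\end{proof}

By Lemma \ref{near}, an integer $n\geq1$ is an upper record if and only if, for some $d\leq C_0$,
\[
(q_{K(n)},n)\in E_d\qquad\text{and}\qquad(q_{K(n)},j)\notin E_0\cup\cdots\cup E_d\quad\text{for all }0\leq j<n.
\]
The map $n\mapsto q_{K(n)}$ is definable from $\{(q_K,q_{K-1})\}$. Hence the upper records are automatic by Lemma \ref{level} and (F1).

\subsection{$\gamma\notin\Q(\xi)$.}
We begin with an observation. Suppose that $n$ runs through the integers represented by a language $w_1w_2^*w_3$. Then the closure of the points $n\xi$ modulo $1$ is contained in $\Q(\xi)/\Z$. Indeed, if $n$ has digits $c_k$, then $n\xi\equiv\sum_kc_{k+1}\delta_k$ modulo $1$. So the only possible accumulation point is the series with the digits $w_1w_2w_2\cdots$, which is a finite sum of geometric series with terms in $\Q(\xi)$.

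Let $\mathcal R$ consist of $0$ and the records of $s_n$. This set is automatic by the previous subsection. By \eqref{width}, it has at most $\rho_{k-1}+\rho_k$ elements in $[q_k,q_{k+1})\subseteq[r_{k-1},r_{k+1})$. So (F2) and the observation show that the closure $\Gamma$ of $\mathcal R\xi$ modulo $1$ is contained in $\Q(\xi)/\Z$.

Now let $\gamma\notin\Q(\xi)$, and let $n\geq q_k$ be a record of $S_n(\xi,\gamma)$. Choose $K\geq k$ with $m=n+n_K<r_K$, and let $m'<q_k$ be the integer formed by the lowest $k$ Ostrowski digits of $m$. By Lemma \ref{window} and repeated use of \eqref{copy}, the sequence $S_{n-m'},\ldots,S_n$ is the image of $s_0,\ldots,s_{m'}$ under an isometry. Since $n-m'\geq0$, it follows that $m'\in\mathcal R$. Moreover, modulo $1$,
\[
n\xi+\gamma\equiv m\xi+O(|\delta_K|)\equiv m'\xi+O(|\delta_k|).
\]
Hence, as $n$ tends to infinity through the records, every limit point of $n\xi+\gamma$ lies in $\Gamma$.

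There are infinitely many records, by Theorem \ref{bounded-thm} and $\sum_k\rho_k=\infty$. If they were automatic, the pumping lemma would give infinitely many of them represented by a language $w_1w_2^*w_3$. Along a subsequence, $n\xi$ would then converge modulo $1$ to some $y\in\Q(\xi)/\Z$, and $y+\gamma\in\Gamma$. This contradicts $\gamma\notin\Q(\xi)$ and proves Theorem \ref{record-thm}. \qed

\end{document}
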